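\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\onGAP}{\textsf{OnGAP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Nearly Optimal Integer Assignments\\ for Online Non-linear Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online Generalized Assignment Problem, jobs are placed on unrelated machines to minimize the sum of the $\alpha^{th}$ powers of the loads plus assignment costs. Gupta, Krishnaswamy and Pruhs gave an $\alpha^\alpha$-competitive algorithm that may split jobs. The known bounds for algorithms that keep jobs whole are larger by a factor exponential in $\alpha$. We give a randomized algorithm that keeps jobs whole and is $2\alpha^\alpha$-competitive for every $\alpha>1$. This is optimal within a factor of $2$, since we also prove a lower bound of $(\ee-1)/(\ee^{1/\alpha}-1)^\alpha>\alpha^\alpha$.

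For $\alpha=2$ we narrow the range of the optimal randomized ratio from $[4,4.69]$ to $[4.08,4.55]$. When every machine has $b$ identical copies, we determine the optimal deterministic ratio for all $b$ and $\alpha$. It converges to our randomized lower bound as $b$ grows.
\end{abstract}

\section{Introduction}

This paper asks how much an online load balancing algorithm loses when it may not split jobs. We study the integer version of the \emph{Online Generalized Assignment Problem} (\onGAP) of Gupta, Krishnaswamy and Pruhs~\cite{GKP}.

\medskip\noindent
{\bf Definition of Integer \onGAP:} There are $m$ machines and an exponent $\alpha>1$. On arrival, job $j$ reveals a size $\ell_{je}\ge0$ and an assignment cost $c_{je}\in[0,\infty]$ for every machine $e$, with at least one finite cost. It must then be placed on a single machine, irrevocably. The load of a machine is the total size of its jobs. The objective is the sum of the $\alpha^{th}$ powers of the loads plus the assignment costs paid. Randomized algorithms face an oblivious adversary and are judged by their expected cost.

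\medskip\noindent
{\bf Definition of Integer \onGAP\ with $b$ Copies:} The machines are divided into \emph{types} of $b$ machines each, and the size and cost of a job depend only on the type. The case $b=1$ is the general problem.

\medskip
The main theorem of~\cite{GKP} gives the ratio $\alpha^\alpha$ for \emph{fractional} assignments. For integer assignments that paper obtains $\ee(\ee(\alpha+1))^\alpha$. Without assignment costs, Caragiannis~\cite{Car} showed that the optimal deterministic ratio is $(2^{1/\alpha}-1)^{-\alpha}$, about $(1.44\alpha)^\alpha$. He also gave randomized algorithms with ratio about $(1.22\alpha)^\alpha$ for integer $\alpha\le137$. As far as we know, the randomized bound has since been improved only for $\alpha=2$, where the record is $4.69$~\cite{HPYZ}.

\medskip\noindent
{\bf Our Contribution.} We show that the exponential loss is unnecessary: Integer \onGAP\ has a randomized $2\alpha^\alpha$-competitive algorithm for every $\alpha>1$ (Theorem~\ref{thm:main}). For the $L_\alpha$-norm of the loads this is a ratio of at most $\alpha+1$. The algorithm runs the water-filling rule of~\cite{GKP} and rounds its output one binary digit at a time, choosing the rounding directions by online vector balancing. It is not efficient, but a variant that rounds in polynomial time is $23\alpha^\alpha$-competitive. For $\alpha=2$ a different rounding gives the ratio $4.55$ (Theorem~\ref{thm:two}). For some other small exponents, such as $\alpha=3$, the bounds of~\cite{Car} remain the best.

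Our other results are expressed through the function
\[
h(u)=\frac{\ee^u-1}{(\ee^{u/\alpha}-1)^\alpha},\qquad u>0 .
\]
With $b$ copies, the optimal deterministic ratio is exactly $h(b\ln(1+1/b))$, and no randomized algorithm beats $h(1)$ (Theorems~\ref{thm:copies} and~\ref{thm:lower}). So $h(1)$ is the exact optimal ratio in the limit of many copies. By Jensen's inequality,
\[
\frac{h(1)}{\alpha^\alpha}=\frac{\int_0^1\ee^t\,dt}{\big(\int_0^1\ee^{t/\alpha}\,dt\big)^\alpha}>1 .
\]
Hence the optimal randomized ratio of the general problem lies in $(\alpha^\alpha,2\alpha^\alpha]$, and integer assignments are strictly harder than fractional ones for every $\alpha$. For $\alpha=2$ we have $h(1)>4.08$. We do not determine the exact randomized ratio for $b=1$.

\paragraph{Roadmap:} Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:main} proves the bound $2\alpha^\alpha$, and Section~\ref{sec:two} treats squared loads. Section~\ref{sec:copies} gives the algorithm for $b$ copies. Section~\ref{sec:lower} proves both lower bounds.

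\subsection{Related Work}
\label{sec:related}

Awerbuch et al.~\cite{AAG} proved that greedy is $O(\alpha)^\alpha$-competitive. The bound $(\alpha/\ln2)^\alpha$ was recently extended to network design~\cite{LLN}. For $\alpha=2$, the ratio $5$ of~\cite{Car} was improved to $4.9843$ by Borst and Kashaev~\cite{BK}, and then to $4.69$ by Huang, Patton, Yang and Zhao~\cite{HPYZ}. Both papers use negatively correlated rounding. Borst and Kashaev also proved the previous lower bound of $4$, and showed that independent rounding cannot beat $5$. Our randomized lower bound uses the same kind of instance as theirs, with a new analysis.

Section~\ref{sec:main} borrows from discrepancy theory. Rounding digit by digit is classical~\cite{LSV}, and the transform in Lemma~\ref{lem:balance} is a version for functions of Banaszczyk's transform of convex bodies~\cite{Ban}. Following~\cite{ALS,LSS}, Kulkarni, Reis and Rothvoss~\cite{KRR} showed that signs can be chosen online so that all prefix sums are $O(1)$-subgaussian. Aden-Ali~\cite{AA} achieved this in linear time, and his result implies Gaussian domination in the convex order. Vector balancing in the convex order is also studied in~\cite{Erc}. We prove our own version because its constant enters the exponent of the competitive ratio.

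Section~\ref{sec:two} uses pivotal sampling~\cite{DT,Sri}, which is known to be implementable online~\cite{NSW} and to have smaller variance than sampling with replacement~\cite{Cha}. The prices in Section~\ref{sec:copies} are modeled on those for online $b$-matching~\cite{KP} and for assignment with free disposal~\cite{FKM}.

\section{The Integer Online Generalized Assignment Problem}
\label{sec:main}

Fix an optimal integer assignment. Let $O_e$ be its load on machine $e$, and let $C^*$ be its total assignment cost. Write $L_e$ for the final online load and $\ON$ for the online cost. Each of our upper bounds has the form
\begin{equation}\label{eq:goal}
\E[\ON]\le R\sum_eO_e^\alpha+C^* ,
\end{equation}
which implies that the algorithm is $R$-competitive.

For a fractional assignment $x$, put $z_{je}=\sum_{i\le j}\ell_{ie}x_{ie}$, and let $z_e$ be its final value. Suppose each machine quotes job $j$ a price that is continuous and nondecreasing in $x_{je}$. \emph{Water-filling} chooses fractions $x_{je}\ge0$ summing to $1$ and a level $\lambda_j$ such that every price is at least $\lambda_j$, with equality when $x_{je}>0$. Such fractions are obtained by minimizing the sum of the integrals of the prices.

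\medskip\noindent
{\bf High Level Idea:} On hard instances the fractional load is about $\alpha$ times the size $\ell$ of a job. A centered Gaussian rounding error with standard deviation $s\ell$ multiplies the $\alpha^{th}$ power of such a load by about $\ee^{s^2/2}$. Independent rounding has $s^2$ of order $\alpha$. We will keep $s$ constant, however many jobs the machine receives.

\medskip\noindent
{\bf Online Algorithm Description:} Let $\alpha>2$, and let $\epsilon\in(0,1)$ be a constant to be fixed later. Define
\[
K=\frac{4(\alpha-1)}{4^{1-1/\alpha}-1},\quad \tau=\alpha^2+K,\quad R=((1+2\epsilon)\tau)^{\alpha/2},\quad
\theta=\frac{R\alpha^{2-\alpha}}{\tau},\quad \theta'=\frac{RK}{\tau}.
\]
Note that $K\ge1$ and $\theta\alpha^\alpha+\theta'=R$. Job $j$ goes through three steps.
\begin{enumerate}
\item Compute $x_j=(x_{je})_e$ by water-filling with the prices
$\theta\alpha^2\ell_{je}z_{je}^{\alpha-1}+\theta'\ell_{je}^\alpha+c_{je}$.
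\item Let $N_j$ be the least integer with $2^{-N_j/2}\le\epsilon/(4j^2)$. Round each entry of $x_j$ up or down to a multiple of $2^{-N_j}$, preserving the sum and the expectation of each entry. (Add one uniform random offset to all the prefix sums and round them down.) Call the result $x_j^{(N_j)}$.
\item For each \emph{level} $k=N_j,\dots,1$, the number of machines with $2^kx^{(k)}_{je}$ odd is even. Pair these machines by a fixed rule. For each pair $(e,f)$ in turn choose a sign $\varepsilon$, add $\varepsilon2^{-k}$ to entry $e$, and subtract it from entry $f$. This gives $x_j^{(k-1)}$. The vector $x^{(0)}_j$ is integral and names the machine that gets the job.
\end{enumerate}
Each level $k$ chooses its signs by its own copy of the rule in Lemma~\ref{lem:balance}, with independent coins. For the pair $(e,f)$ the rule receives
\[
v=2^{-k}(\ell_{je}\one_e-\ell_{jf}\one_f),\qquad \Sigma=4^{1-k}\operatorname{diag}(\sigma_{1k}^2,\dots,\sigma_{mk}^2).
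\]
Here $\one_e$ is a unit vector, and $\sigma_{ek}$ is the largest size on $e$ of a job for which $e$ has been paired at level $k$, including the current job (and $0$ if there is none). By Cauchy--Schwarz, $\Sigma-2vv^{\mathsf T}$ is positive semidefinite.

\medskip\noindent
{\bf Algorithm Analysis.} Let $B_e=(\sum_j\ell_{je}^\alpha x_{je})^{1/\alpha}$. Lemma~\ref{lem:frac} bounds $z_e$ and $B_e$ in terms of the optimum. Lemma~\ref{lem:balance} supplies the signs, and Lemma~\ref{lem:round} bounds the rounded load in terms of $z_e$ and $B_e$. The first lemma is the analysis of~\cite{GKP} on a rescaled instance.

\begin{lemma}\label{lem:frac}
$\sum_e(\theta z_e^\alpha+\theta'B_e^\alpha)+\sum_{j,e}c_{je}x_{je}\le R\sum_eO_e^\alpha+C^*$.
\end{lemma}
\begin{proof}
The level $\lambda_j$ is the $x_j$-weighted average of the prices. Since $\alpha\ell_{je}x_{je}z_{je}^{\alpha-1}\ge z_{je}^\alpha-z_{j-1,e}^\alpha$,
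\[
\sum_j\lambda_j\ge\sum_e(\alpha\theta z_e^\alpha+\theta'B_e^\alpha)+\sum_{j,e}c_{je}x_{je}.
\]
Also $\lambda_j$ is at most the price on the machine that the optimum uses for $j$. The $\alpha^{th}$ powers of the sizes that make up $O_e$ sum to at most $O_e^\alpha$, so
\[
\sum_j\lambda_j\le\sum_e(\theta\alpha^2O_ez_e^{\alpha-1}+\theta'O_e^\alpha)+C^*.
\]
Now apply Young's inequality $\alpha^2O_ez_e^{\alpha-1}\le(\alpha O_e)^\alpha+(\alpha-1)z_e^\alpha$.
\end{proof}

For random vectors, write $S\preceq G$ if $\E F(S)\le\E F(G)$ for every convex function $F$. By scaling and monotone approximation, it is enough to check this for $1$-Lipschitz convex $F$.

\begin{lemma}\label{lem:balance}
Let vectors $v_t\in\R^m$ and symmetric matrices $\Sigma_t$ be fixed in advance and revealed one at a time. Suppose that $\Sigma_0=0$, and that $\Sigma_t-\Sigma_{t-1}$ and $\Sigma_t-2v_tv_t^{\mathsf T}$ are positive semidefinite. There is a randomized online rule for choosing signs $\varepsilon_t$ such that, for every $t$, we have $\E\varepsilon_t=0$ and $S_t:=\sum_{i\le t}\varepsilon_iv_i\preceq N(0,\Sigma_t)$.
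\end{lemma}
\begin{proof}
Let $G\sim N(0,\Sigma_t)$ and $v=v_t$. By induction and Jensen's inequality, $S_{t-1}\preceq G$. If $v=0$, use a fair coin. Otherwise the rule sets $\varepsilon_t=1$ with probability $q(S_{t-1})$. Here $q$ is a function on the finite support of $S_{t-1}$, chosen from the law of $S_{t-1}$ and the current input.

The quantity $\E F(S_t)-\E F(G)$ is affine in $q$, which ranges over a finite-dimensional cube. It is also affine in $F$, which ranges over the convex set of $1$-Lipschitz convex functions. By the minimax theorem~\cite{Fan}, it suffices to find for each $F$ a $q$ that makes this quantity nonpositive. Given $F$, choose the sign that minimizes $F(S_{t-1}+\varepsilon_tv)$, and define
\[
TF(y)=\min_{|r|\le2}\max\{F(y+(r-1)v),\,F(y+(r+1)v)\}.
\]
This is a partial minimum of a jointly convex function, so it is convex. For $|r|\le2$ the segment from $y+(r-1)v$ to $y+(r+1)v$ contains $y+v$ or $y-v$. Hence $TF(y)\ge\min\{F(y+v),F(y-v)\}$, and
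\[
\E F(S_t)\le\E\, TF(S_{t-1})\le\E\, TF(G)\le\E F(G).
\]
For the last inequality, write $G=H+Vv$ with independent $H\sim N(0,\Sigma_t-2vv^{\mathsf T})$ and $V\sim N(0,2)$. Condition on $H$ and apply Lemma~\ref{lem:calc} below to $f(y)=F(H+yv)$.

Finally, linear test functions give $\E S_t=\E S_{t-1}=0$, so $\E\varepsilon_t=0$.
\end{proof}

We write $\|Y\|_\alpha=(\E|Y|^\alpha)^{1/\alpha}$. We will use Gaussian hypercontractivity for linear functions~\cite{Nel}: if $\alpha\ge2$, $g\sim N(0,1)$ and $a,s\in\R$, then
\begin{equation}\label{eq:hyper}
\E|a+sg|^\alpha\le(a^2+(\alpha-1)s^2)^{\alpha/2}.
\end{equation}

\begin{lemma}\label{lem:round}
Job $j$ goes to machine $e$ with probability $x_{je}$, and $\|L_e\|_\alpha^2\le(1+2\epsilon)(z_e^2+KB_e^2)$.
\end{lemma}
\begin{proof}
Let $N=\max_jN_j$, put $x_j^{(k)}=x_j^{(N_j)}$ for $k>N_j$, and let $L_e^{(k)}=\sum_j\ell_{je}x^{(k)}_{je}$. The entire input of level $k$ is determined by $x^{(k)}$, which does not depend on the coins of level $k$. So Lemma~\ref{lem:balance} applies conditionally on $x^{(k)}$. In particular $\E x^{(k)}=x$ for all $k$, which proves the first claim.

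Let $\sigma_{ek}$ now denote its final value. Given $x^{(k)}$, we have $L_e^{(k-1)}-L_e^{(k)}\preceq N(0,4^{1-k}\sigma_{ek}^2)$. By~\eqref{eq:hyper} and the triangle inequality in $L_{\alpha/2}$,
\[
\|L_e^{(k-1)}\|_\alpha^2\le\|L_e^{(k)}\|_\alpha^2+(\alpha-1)4^{1-k}\|\sigma_{ek}\|_\alpha^2 .
\]
A paired entry is at least $2^{-k}$, so $\sigma_{ek}^\alpha\le2^k\sum_j\ell_{je}^\alpha x^{(k)}_{je}$. Taking expectations gives $\|\sigma_{ek}\|_\alpha^2\le4^{k/\alpha}B_e^2$. Summing the geometric series over $k\ge1$ yields
\[
\|L_e\|_\alpha^2\le\|L_e^{(N)}\|_\alpha^2+KB_e^2 .
\]

It remains to account for Step~2. Its error $D_j=x_{je}^{(N_j)}-x_{je}$ satisfies $|D_j|\le2^{-N_j}$ and $\E|D_j|\le2x_{je}$. Therefore $\E|\ell_{je}D_j|^\alpha\le2\cdot2^{-N_j(\alpha-1)}B_e^\alpha$, and $\|\ell_{je}D_j\|_\alpha\le2\cdot2^{-N_j/2}B_e\le\epsilon B_e/(2j^2)$. Summing over $j$ gives $\|L_e^{(N)}\|_\alpha\le z_e+\epsilon B_e$. The lemma follows from $(z_e+\epsilon B_e)^2\le(1+2\epsilon)z_e^2+2\epsilon B_e^2$ and $K\ge1$.
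\end{proof}

\begin{theorem}\label{thm:main}
For every $\alpha>1$, Integer \onGAP\ has a randomized online algorithm with $\E[\ON]\le2\alpha^\alpha\sum_eO_e^\alpha+C^*$.
\end{theorem}
\begin{proof}
Let $\alpha>2$. By Lemma~\ref{lem:round} and the convexity of $y^{\alpha/2}$,
\[
\E L_e^\alpha\le R\Big(\frac{\alpha^2}{\tau}\Big(\frac{z_e}{\alpha}\Big)^2+\frac K\tau B_e^2\Big)^{\alpha/2}\le\theta z_e^\alpha+\theta'B_e^\alpha .
\]
The expected assignment cost is $\sum_{j,e}c_{je}x_{je}$, so Lemma~\ref{lem:frac} gives~\eqref{eq:goal}. To bound $R$, put $r=1/\alpha\ne1/2$. By Cauchy--Schwarz,
\[
\frac{4^r-1}{r}\cdot\frac{4^{1-r}-1}{1-r}=\int_0^{\ln4}\ee^{rt}dt\int_0^{\ln4}\ee^{(1-r)t}dt>\Big(\int_0^{\ln4}\ee^{t/2}dt\Big)^2=4 .
\]
Hence $K/\alpha^2=4r(1-r)/(4^{1-r}-1)<4^r-1$, that is, $\tau^{\alpha/2}<2\alpha^\alpha$. Choose $\epsilon$ so small that $R\le2\alpha^\alpha$.

For $\alpha\le2$ use Theorem~\ref{thm:copies} with $b=1$. Since $\ee^y-1\ge y\ee^{y/2}$ for $y\ge0$, its ratio satisfies $(2^{1/\alpha}-1)^{-\alpha}\le\alpha^\alpha(\ln2)^{-\alpha}/\sqrt2<2\alpha^\alpha$.
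\end{proof}

We now supply the one-dimensional inequality used in Lemma~\ref{lem:balance}.

\begin{lemma}\label{lem:calc}
Let $f:\R\to\R$ be convex and Lipschitz, and let $Tf(y)=\min_{|r|\le2}\max\{f(y+r-1),f(y+r+1)\}$. If $V\sim N(\mu,2)$ for some $\mu\in\R$, then $\E\,Tf(V)\le\E f(V)$.
\end{lemma}
\begin{proof}
If $f(y+1)-f(y-1)$ never vanishes, then $f$ is monotone, and $r=1$ or $r=-1$ gives $Tf\le f$. Otherwise, after a translation and the addition of a constant, we may assume $f(1)=f(-1)=0$. By reflection we may assume $\mu\ge0$. Let $a_+\ge0$ be the right derivative of $f$ at $1$, and let $-a_-\le0$ be its left derivative at $-1$.

Take $r\in[-2,2]$ as close as possible to $-y$. This shows that $Tf\le0$ on $[-2,2]$, that $Tf(y)\le f(y-1)$ for $y\ge2$, and that $Tf(y)\le f(y+1)$ for $y\le-2$. With $\phi(y)=\min\{(y-1)_+,1\}$, convexity gives
\[
f(y)-Tf(y)\ge a_+\phi(y)+a_-\phi(-y)-\big(\min\{a_+(1-y),\,a_-(1+y)\}\big)_+ .
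\]
If $a_+a_-=0$ we are done. Otherwise the last term is a triangle of area $2/(1/a_++1/a_-)$, and the density of $V$ is at most $1/(2\sqrt\pi)$. Put $A_\pm=\E\phi(\pm V)$. By Cauchy--Schwarz, $(a_+A_++a_-A_-)(1/a_++1/a_-)\ge(\sqrt{A_+}+\sqrt{A_-})^2$. So it suffices to prove
\begin{equation}\label{eq:AB}
(\sqrt{A_+}+\sqrt{A_-})^2\ge1/\sqrt\pi=0.564\ldots
\end{equation}

Let $\rho$ be the density of $N(0,2)$, and let $Q(y)=\int_y^\infty\rho$. If $\mu\ge1.8$, then $A_+\ge\int_{-0.8}^{0.2}Q>0.58$, which gives~\eqref{eq:AB}. For $\mu\le1.8$ we use the values
\[
A_0:=\int\phi\rho=\int_1^2Q=0.1493\ldots,\qquad \int y\,\phi(y)\rho(y)\,dy=2(Q(1)-Q(2))=0.3222\ldots
\]
The probability density $\phi\rho/A_0$ thus has mean $\bar y>2.156$. Since $A_\pm=\int\phi(y)\rho(y)\ee^{\pm y\mu/2-\mu^2/4}dy$, Jensen's inequality gives
\[
\sqrt{A_+}+\sqrt{A_-}\ge2\sqrt{A_0}\,\ee^{-\mu^2/8}\cosh(\bar y\mu/4).
\]
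The function $\ln\cosh(\bar y\mu/4)-\mu^2/8$ is concave in $\mu^2$. It vanishes at $\mu=0$, and it is positive at $\mu=1.8$ because $\cosh0.97>1.5>\ee^{0.405}$. So the left side of~\eqref{eq:AB} is at least $4A_0>0.59$.
\end{proof}

\paragraph{A Note about Running Time.} The rule of Lemma~\ref{lem:balance} stores a distribution of exponential size. It can be replaced by the walk of Aden-Ali~\cite[Section~2]{AA}. That walk keeps three random vectors, each with marginal law $N(0,I)$, whose sum is initially zero. Given $v$ with $\|v\|_2\le1$, it takes a linear-time step that preserves the three marginal laws and changes the sum by $\pm v$.

At level $k$, measure coordinate $e$ in units of $\sqrt2\,2^{-k}\sigma_{ek}$. When $\sigma_{ek}$ grows from $\sigma$ to $\sigma'$, multiply coordinate $e$ of all three vectors by $\sigma/\sigma'$. Then add $\sqrt{1-(\sigma/\sigma')^2}$ times a fresh triple of standard Gaussians that sums to zero. The marginal laws are preserved, and the sum remains the signed sum in the current units. By Jensen's inequality, that sum is $\preceq N(0,9I)$. Our proof therefore goes through with $\frac92K$ in place of $K$. Since $1+\frac92y\le(1+y)^{9/2}$, the ratio is at most $2^{9/2}\alpha^\alpha<23\alpha^\alpha$. The rounding now takes polynomially many operations on real numbers.

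\section{Squared Loads}
\label{sec:two}

For $\alpha=2$ we have $\E L_e^2=z_e^2+\Var L_e$ whenever the rounding preserves the fractions. So only variances matter.

\medskip\noindent
{\bf High Level Idea:} The machines are put in one random order, and each job is offered to them in that order. A machine cannot influence the offers it receives, so it can answer them by a low-variance sampling rule. The offers are themselves random, which is costly for machines near the end of the order. To limit this cost, each job draws a \emph{fallback} machine and moves it to the very end.

\subsection{The Algorithm and Analysis}

We begin with the sampling rule of a single machine. Let $\psi(\ell,u)=\min\{\ell^2,(\ell-u)^2\}$.

\begin{lemma}\label{lem:pivot}
Let $y_j\in[0,1]$, $\ell_j\ge0$ and $0\le u_1\le\dots\le u_n$ be fixed in advance and revealed one index at a time. One can choose $X_j\in\{0,1\}$ online so that $\E X_j=y_j$, distinct $X_j$ have nonpositive covariance, and
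\[
\Var\Big(\sum_j\ell_jX_j\Big)\le\sum_jy_j\psi(\ell_j,u_j)+u_n^2 .
\]
\end{lemma}
\begin{proof}
Items with $\ell_j<u_j/2$ are sampled independently, and each contributes at most $y_j\ell_j^2=y_j\psi(\ell_j,u_j)$. We may thus assume that there are none, so that $\psi(\ell_j,u_j)=(\ell_j-u_j)^2$.

We use pivotal sampling. One item, the \emph{carrier}, is undecided and has a mass $\nu\in[0,1)$. The first carrier is a dummy of size $0$ whose mass $\nu_0$ is uniform. Item $j$ arrives with mass $y=y_j$ and size $\ell=\ell_j$.
\begin{itemize}
\item If $\nu+y<1$, one of the two items is rejected and the other becomes the carrier, with mass $\nu+y$.
\item If $\nu+y\ge1$, one of them is selected and the other becomes the carrier, with mass $\nu'=\nu+y-1$. We call such a step a \emph{crossing}.
\end{itemize}
In both cases the probabilities are those that preserve the two expected masses. The last carrier is selected with probability equal to its mass. Masses are martingales, so $\E[X_j\mid\nu_0]=y_j$. For the same reason, the law of $(X_1,\dots,X_j)$ given $\nu_0$ does not depend on later items. The $X_j$ can therefore be drawn online from their conditional laws.

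Condition on $\nu_0$. This fixes the mass of the carrier at all times, and it fixes the set $J$ of crossings. For $i<j$, the covariance of $X_i$ and $X_j$ is the probability that $i$ is the carrier before step $j$, times $(\nu+y-1)_+-\nu y\le0$. Let $\kappa$ be the expected size of that carrier, let $\Lambda_{j-1}=\nu\kappa$, and let $V_j=\Var\sum_{i\le j}\ell_iX_i$. Then
\[
V_j-V_{j-1}=y\ell^2+\Lambda_{j-1}^2-(\Lambda_{j-1}+y\ell)^2+2\ell\kappa(\nu+y-1)_+ .
\]
Let $w_j$ be the expected size of the item selected in step $j$, with $w_j=0$ for $j\notin J$. Then $\Lambda_{j-1}+y\ell=\Lambda_j+w_j$. At a crossing, let $r$ be the probability that the old carrier is selected. We have $w_j=r\kappa+(1-r)\ell$ and $\Lambda_j=\nu'\kappa'$, where $\kappa'=(1-r)\kappa+r\ell$. Also $w_j\kappa'-\ell\kappa=r(1-r)(\kappa-\ell)^2\ge0$. So every step satisfies $V_j-V_{j-1}\le y\ell^2+\Lambda_{j-1}^2-\Lambda_j^2-w_j^2$. Summing, and using $w^2\ge2uw-u^2$, we get
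\[
V_n\le\sum_jy_j\ell_j^2-2\Big(\sum_ju_jw_j+u_n\Lambda_n\Big)+\sum_{j\in J}u_j^2+u_n^2 .
\]
Since $u_j$ is nondecreasing and $\Lambda_j\ge0$, we have $u_n\Lambda_n\ge\sum_ju_j(\Lambda_j-\Lambda_{j-1})$. The bracket is therefore at least $\sum_ju_jy_j\ell_j$. Finally average over $\nu_0$. The conditional means do not depend on $\nu_0$, and $\Pr[j\in J]=y_j$.
\end{proof}

\noindent
{\bf Description of the Online Algorithm:} Let $\gamma=0.249$ and $\eta=\ee^{-3}$. At the start, order the machines by independent uniform priorities. When job $j$ arrives, compute $x_j$ by water-filling with the prices
\[
4\ell_{je}z_{je}+\eta\ell_{je}^2+\psi(\ell_{je},\gamma z_{je})+c_{je}.
\]
These are nondecreasing in $z_{je}$, because the derivative of the third term is at least $-2\gamma\ell_{je}$. Draw a fallback machine $f_j$ from the distribution $x_j$, independently of everything else. Let $M_{je}$ be $x_{jf_j}$ plus the sum of $x_{jg}$ over the machines $g\ne f_j$ that are not earlier than $e$. Put $t_{je}=x_{je}/M_{je}$.

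Now go through the machines in order. Let $Y_{je}$ indicate that job $j$ is still unassigned when the turn of $e$ comes, and let $y_{je}=t_{je}Y_{je}$. Each machine $e\ne f_j$ passes $(y_{je},\ell_{je},\gamma z_{je})$ to its own independent copy of the rule of Lemma~\ref{lem:pivot}. It takes the job if the rule outputs $1$. A job that no machine takes goes to $f_j$.

\medskip\noindent
{\bf The Analysis:} We first bound the variance of one load, and then charge it to the prices.

\begin{lemma}\label{lem:var}
Job $j$ goes to machine $e$ with probability $x_{je}$. With the convention $0\ln(1/0)=0$,
\[
\Var L_e\le\gamma^2z_e^2+\sum_j\Big(x_{je}\,\psi(\ell_{je},\gamma z_{je})+\ell_{je}^2x_{je}^2\ln\frac1{x_{je}}\Big).
\]
\end{lemma}
\begin{proof}
Condition on the priorities and the fallbacks. The entire input of a machine's rule is determined by the coins of earlier machines, so Lemma~\ref{lem:pivot} applies given those coins. Let $Y_j$ and $Y_j'$ indicate that job $j$ is unassigned before and after the turn of a machine $g$. Given the earlier coins, for $i\neq j$,
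\[
\E Y_j'=(1-t_j)Y_j,\qquad \E[Y_i'Y_j']\le(1-t_i)(1-t_j)Y_iY_j ,
\]
where $t_j=t_{jg}$, or $t_j=0$ if $g=f_j$. Iterating the equality gives $\E Y_{je}=M_{je}$, so job $j$ goes to $e$ with probability $x_{je}$. Iterating both relations shows that the indicators at any turn have nonpositive covariances. This remains true given the coins of any initial segment of the machines.

Fix $e$, drop it from the subscripts, and write $\psi_j=\psi(\ell_j,\gamma z_j)$. Let $\mathcal F$ be the coins of the earlier machines. Given $\mathcal F$ and the coins of $e$, a job with $f_j=e$ reaches its fallback with probability $y_j$, which does not depend on the coins of $e$. So, given $\mathcal F$, the load that $e$ takes in its turn is uncorrelated with the load that it gets as a fallback. Therefore
\begin{align*}
\Var(L_e\mid\mathcal F)&\le\gamma^2z_e^2+\sum_{j:f_j\ne e}y_j\psi_j+\sum_{j:f_j=e}\ell_j^2y_j(1-y_j),\\
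\Var\E[L_e\mid\mathcal F]&=\Var\sum_j\ell_jy_j\le\sum_j\ell_j^2(\E y_j^2-x_j^2).
\end{align*}
We have $\E y_j=x_j$ and $\E y_j^2=x_jt_j$. In the total variance, job $j$ thus contributes at most $\ell_j^2x_j(1-x_j)$ if $f_j=e$, and at most $x_j\psi_j+\ell_j^2x_j(t_j-x_j)$ otherwise. Now average over the priorities and fallbacks, on which the conditional mean $z_e$ does not depend. Since $\Pr[f_j=e]=x_j$, job $j$ contributes at most $x_j\psi_j+\ell_j^2x_j\E[t_j\one_{f_j\ne e}]$.

To bound this expectation, let $x=x_{je}>0$ and condition on the priority of $e$. Each other machine is then later than $e$ independently with some probability $s$, and $s$ is uniform on $[0,1]$. Let $W$ be the sum of $x_{jg}$ over the later machines, and let $W_f$ be the same sum without machine $f$. By Jensen's inequality,
\[
\E[t_j\one_{f_j\ne e}\mid s]=x\sum_{f\ne e}\E\frac{x_{jf}}{x+x_{jf}+W_f}=\frac xs\,\E\frac{W}{x+W}\le\frac{x(1-x)}{x+s(1-x)} .
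\]
The integral of the right side over $s\in[0,1]$ is $x\ln(1/x)$.
\end{proof}

\begin{theorem}\label{thm:two}
For $\alpha=2$ the algorithm satisfies $\E[\ON]\le4.55\sum_eO_e^2+C^*$.
\end{theorem}
\begin{proof}
We have $x\ln(1/x)\le2x+\eta$ and $\sum_j4\ell_{je}x_{je}z_{je}=2z_e^2+2\sum_j\ell_{je}^2x_{je}^2$. As $\lambda_j$ is the $x_j$-weighted average of the prices, Lemma~\ref{lem:var} gives
\[
\E[\ON]\le\sum_j\lambda_j-(1-\gamma^2)\sum_ez_e^2 .
\]
Bound $\lambda_j$ by the price on the machine that the optimum uses for $j$, evaluated at the final fractional load. Fix a machine, and write $z=z_e$, $O=O_e$ and $u=\gamma z$. The function $\eta\ell+\psi(\ell,u)/\ell$ increases on $(0,u/2]$ and is convex on $[u/2,\infty)$. So the terms $\eta\ell^2+\psi(\ell,u)$ of the jobs that make up $O$ sum to at most $\max\{(1+\eta)uO/2,\ \eta O^2+(O-u)^2\}$. Apart from assignment costs, the machine contributes at most this maximum plus $4Oz-(1-\gamma^2)z^2$. Maximizing over $z$ bounds the contribution by
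\[
\max\bigg\{\frac{(4+(1+\eta)\gamma/2)^2}{4(1-\gamma^2)},\ 1+\eta+\frac{(2-\gamma)^2}{1-2\gamma^2}\bigg\}O^2 .
\]
The two constants are $4.5476\ldots$ and $4.5497\ldots$
\end{proof}

\section{Machines with Identical Copies}
\label{sec:copies}

With several copies of each machine, a deterministic algorithm can spread the loads within a type, much as a randomized algorithm spreads the load of one machine over its coin tosses. Define
\[
\rho=1+\frac1b,\qquad\beta=\rho^b,\qquad q=\beta^{-1/\alpha},\qquad A=\frac{\beta q-1}{\beta(1-q)}>0 .
\]

\noindent
{\bf Online Greedy Algorithm Description:} For a given type, let $n(y)$ be the number of its machines whose load exceeds $y$. The potential of the type is
\[
\Psi=\int_0^\infty\alpha y^{\alpha-1}\big(n(y)+Ab(\rho^{n(y)}-1)\big)\,dy .
\]
Adding a job of size $\ell$ to a machine with load $a$ raises $\Psi$ by
\[
P(a,\ell)=\int_a^{a+\ell}\alpha y^{\alpha-1}\big(1+A\rho^{n(y)}\big)\,dy .
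\]
Each job goes to the machine that minimizes this increase plus the assignment cost. Let $\lambda_j$ denote the minimum.

\medskip\noindent
{\bf Algorithm Analysis.} The following lemma lets us price a job at heights where no machine's load lies.

\begin{lemma}\label{lem:gap}
If $a$ is at least the smallest load in the type, then some machine of the type has a load $a'$ with $P(a',\ell)\le P(a,\ell)$.
\end{lemma}
\begin{proof}
Between two consecutive loads, $n(a)$ is constant. There $\partial P/\partial a$ has, almost everywhere, the sign of
\[
(1+\ell/a)^{\alpha-1}\big(1+A\rho^{n(a+\ell)}\big)-\big(1+A\rho^{n(a)}\big),
\]
which is nonincreasing in $a$. So the minimum of $P$ over such an interval is attained at an endpoint. Above the largest load the displayed expression is nonnegative, so $P$ is nondecreasing.
\end{proof}

\begin{theorem}\label{thm:copies}
With $b$ copies, the greedy algorithm satisfies~\eqref{eq:goal} with $R=h(b\ln(1+1/b))$.
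\end{theorem}
\begin{proof}
From now on $n(y)$ and $P$ refer to the final state. The part of $\Psi$ that comes from the term $n(y)$ is the sum of the $\alpha^{th}$ powers of the loads in the type. Hence
\begin{equation}\label{eq:pot}
\ON=\sum_j\lambda_j-\sum_{\text{types}}Ab\int_0^\infty\alpha y^{\alpha-1}(\rho^{n(y)}-1)\,dy .
\end{equation}
Fix a machine $e$, and let $a_0$ be the smallest final online load in its type. Loads and the function $n$ only grow over time. So Lemma~\ref{lem:gap} gives $\lambda_j\le c_{je}+P(a,\ell_{je})$ for every job $j$ and every $a\ge a_0$. Apply this to the jobs that the optimum puts on $e$, laying them end to end from $a_0$. Their values $\lambda_j-c_{je}$ sum to at most $P(a_0,O_e)$.

Give $e$ a $1/b$ share of its type's negative term in~\eqref{eq:pot}. We have $n(y)=b$ for $y<a_0$, and the terms $A\rho^{n(y)}$ cancel on $[a_0,a_0+O_e]$. Apart from assignment costs, $e$ therefore contributes at most
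\[
(1+A)\big((a_0+O_e)^\alpha-a_0^\alpha\big)-A(\beta-1)a_0^\alpha=(1+A)(a_0+O_e)^\alpha-(1+A\beta)a_0^\alpha .
\]
By convexity, $(a_0+O_e)^\alpha\le q^{1-\alpha}a_0^\alpha+(1-q)^{1-\alpha}O_e^\alpha$. The choice of $A$ gives $(1+A)q^{1-\alpha}=1+A\beta$ and $1+A=(1-1/\beta)/(1-q)$. So the contribution is at most $(1-1/\beta)(1-q)^{-\alpha}O_e^\alpha=h(\ln\beta)\,O_e^\alpha$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

The function $h$ has a direct meaning. If a job of size $w$ multiplies the $\alpha^{th}$ power of a positive load by $\ee^u$, then it raises that power by $w^\alpha h(u)$. Our instances force the average value of $u$ to be small.

\begin{lemma}\label{lem:h}
The function $h$ is convex and nonincreasing.
\end{lemma}
\begin{proof}
We have $4(\ln h)''(u)=\alpha^{-1}\sinh^{-2}(u/(2\alpha))-\sinh^{-2}(u/2)$. This is nonnegative because $\sinh(u/2)\ge\alpha\sinh(u/(2\alpha))$. So $h$ is convex. It tends to $1$ at infinity, so it is nonincreasing.
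\end{proof}

\begin{theorem}\label{thm:lower}
Fix $\alpha>1$ and $b\ge1$. With $b$ copies, every randomized algorithm has competitive ratio at least $h(1)$, and every deterministic algorithm has ratio at least $h(b\ln(1+1/b))$. This holds even if all costs are $0$ or $\infty$ and each job has the same size on all machines.
\end{theorem}
\begin{proof}
Both instances have $T$ phases and a parameter $\delta$, the reciprocal of an integer greater than $1$. There are $N_t$ \emph{live} types at the start of phase $t$. The phase has $\delta bN_t$ jobs of size $w_t=(bN_t)^{-1/\alpha}$, allowed only on live types. At its end $\delta N_t$ types retire. We take $N_1$ to be a multiple of $\delta^{-T}$. In both instances the jobs of a phase can be placed one per machine on the types that then retire. So the optimum is at most $\delta T$.

For the analysis, add a load of $w_1$ to every machine at the start, and let $C$ be the final online cost with these loads included. The added load vector has $L_\alpha$-norm $1$. If the algorithm is $R$-competitive, then Minkowski's inequality gives
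\begin{equation}\label{eq:lb1}
\E C\le\big((R\delta T)^{1/\alpha}+1\big)^\alpha .
\end{equation}
Let job $j$ multiply the $\alpha^{th}$ power of its machine's load by $\ee^{u_j}$. Put $\bar u=\frac1{\delta T}\E\sum_t\sum_{j\in\text{phase }t}w_t^\alpha u_j$. The weights $w_t^\alpha$ in this sum add up to $\delta T$, so Lemma~\ref{lem:h} gives
\begin{equation}\label{eq:lb2}
\E C\ge\delta T\,h(\bar u).
\end{equation}
Let $\Gamma_t$ be the average of $\alpha\ln(\text{load})$ over the live machines at the start of phase $t$. Then $\Gamma_1=-\ln(bN_1)$. By the concavity of the logarithm, $\Gamma_{T+1}\le\ln(C/(bN_{T+1}))$. By~\eqref{eq:lb1}, as $T\to\infty$,
\begin{equation}\label{eq:lb3}
\E[\Gamma_{T+1}-\Gamma_1]\le T\ln\frac1{1-\delta}+O(\ln T).
\end{equation}

\emph{Randomized algorithms.} Every job is allowed on all live types, and the retiring types are chosen uniformly at random. The instance does not depend on the algorithm's coins. Job $j$ of phase $t$ raises the average by $w_t^\alpha u_j$, and retirement preserves the average in expectation. So the left side of~\eqref{eq:lb3} equals $\delta T\bar u$. Letting $T\to\infty$ in \eqref{eq:lb1}--\eqref{eq:lb3} gives $R\ge h(\delta^{-1}\ln\frac1{1-\delta})$. Now let $\delta\to0$.

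\emph{Deterministic algorithms.} Take $\delta=1/(b+1)$. At the start of a phase, sort the live types by their average of $\alpha\ln(\text{load})$, and cut the list into groups of $b+1$ consecutive types. Each group receives $b$ jobs that are allowed only within the group. Some type in each group gets none of them, and one such type retires.

All loads lie between $w_1$ and $w_1+bTw_T$. So the averages of the types lie in an interval whose length $D$ does not depend on $N_1$. The ranges of the groups add up to at most $D$. Hence, before counting the new jobs, the average over the surviving types is at least $\Gamma_t-D/(\delta N_t)$. This is at least $\Gamma_t-1/T$ when $N_1$ is large. All the new jobs are on surviving types, and job $j$ raises their average by $w_t^\alpha u_j/(1-\delta)$. Therefore $\Gamma_{T+1}-\Gamma_1\ge T\bar u/b-1$. By~\eqref{eq:lb3}, $\bar u\le b\ln(1+1/b)+o(1)$, and \eqref{eq:lb1} and~\eqref{eq:lb2} finish the proof.
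\end{proof}

\section{Conclusion}

With randomization, keeping jobs whole in \onGAP\ costs at most a factor of $2$ over the fractional guarantee $\alpha^\alpha$, and some loss is unavoidable. With identical copies of the machines, the deterministic ratio is now known exactly.

The remaining question is the exact randomized ratio with a single copy of each machine. We conjecture that it is $h(1)=(\ee-1)/(\ee^{1/\alpha}-1)^\alpha$, which is about $1.042\,\alpha^\alpha$ for large $\alpha$. We have proved this value only as a lower bound and as the limit for many copies. A natural approach is to run the algorithm of Section~\ref{sec:copies} with the distribution of a machine's load in place of its copies. The difficulty is that the loads of different machines become correlated, so a job may find all of its machines heavily loaded at once.

\end{document}
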